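\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fav}[1]{\big[\!\!\big[\,#1\,\big]\!\!\big]}
\allowdisplaybreaks

\title{Enhancement threshold and shape of expansion for a field-road model in a spatially periodic habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang \cite{Z} proved that the field-road model with a periodic KPP reaction has a spreading speed $c^*$ along the road, and left open when the road actually accelerates the invasion. We answer this question under the same hypotheses. There is a single threshold $D^*$ such that $c^*$ exceeds the speed without the road if and only if the diffusivity on the road exceeds $D^*$. In a homogeneous field of diffusivity $d$ the threshold is known to be $2d$. For every nonconstant growth rate, $D^*$ lies below $2d$ for some exchange rates and above $2d$ for others, and the set of all possible thresholds is exactly $(d,+\infty)$. We also extend the spreading theorem to all directions of the half-plane and identify the directions in which the speed is enhanced.
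\end{abstract}

\section{Introduction}

This paper studies the effect of a line of fast diffusion on an invasion in a periodic environment. The field is the half-plane $\Omega=\R\times(0,+\infty)$ and the road is its boundary. The densities $u(t,x)$ on the road and $v(t,x,y)$ in the field solve
\begin{equation}\label{pb}
\begin{cases}
\partial_tu-D\partial_{xx}u=\nu v(t,x,0)-\mu u,&t>0,\ x\in\R,\\
\partial_tv-d\Delta v=f(x,v),&t>0,\ (x,y)\in\Omega,\\
-d\partial_yv(t,x,0)=\mu u-\nu v(t,x,0),&t>0,\ x\in\R.
\end{cases}
\end{equation}
The diffusivities $D,d$ and the exchange rates $\mu,\nu$ are positive constants. The reaction is periodic in $x$, a typical case being $f(x,v)=a(x)v(1-v)$.

The model is due to Berestycki, Roquejoffre and Rossi \cite{BRR1}. For $f$ independent of $x$, they showed that the speed along the road exceeds the KPP speed exactly when $D>2d$, whatever $\mu$ and $\nu$ are. In \cite{BRR2} they found the speed in every direction and a cone of enhanced directions. Henderson and Lam \cite{HL} recovered these results from a Hamilton--Jacobi equation and extended them to conical fields. Giletti, Monsaingeon and Zhou \cite{GMZ} proved that the threshold remains $2d$ for periodic exchange rates. In all these works the field is homogeneous.

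For periodic $f$, Affili \cite{A} characterized persistence, and Zhang \cite{Z} proved that there is a spreading speed $c^*$ along the road, equal to the minimal speed of pulsating fronts. The spreading theorem of \cite{Z} holds at bounded distance from the road. The introduction of that paper points out that no threshold for enhancement is obtained. Here we prove the threshold theorem and the spreading theorem in the whole half-plane, with no additional hypothesis.

The main difficulty is that raising $D$ has two opposite effects. Individuals cross poor regions faster, but they are also carried out of good regions more often. It is therefore not clear that the values of $D$ giving enhancement form a half-line. In other periodic problems, KPP speeds are known not to be monotone in the diffusion \cite{E}.

We reduce the question to the principal eigenvalue $\sigma(D)$ of a nonlocal operator on the road, and prove $\sigma'(D)>0$. An energy identity bounds $\sigma'-\sigma/D$ from below, a test function bounds $\sigma/D$ from below, and the sum of the two bounds is positive. The change of unknowns in the first estimate and the variational inequality in the second adapt ideas of Donsker and Varadhan \cite{DV}, Holland \cite{H} and Nadin \cite{N}. For the shape, we use subsolutions with complex exponents, as in \cite{BRR1,BRR2,GMZ}. We move them first along the road and then through the field, like the optimal paths of \cite{HL}.

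\section{Hypotheses and main results}

The hypotheses are those of \cite{Z}. The function $f:\R\times\R_+\to\R$ is $C^{1,\delta}$ in $(x,v)$, $C^2$ in $v$ and $L$-periodic in $x$. With $a(x):=f_v(x,0)$,
\[
f(\cdot,0)\equiv f(\cdot,1)\equiv0,\qquad 0<f(\cdot,v)\le a\,v\ \text{ for }0<v<1,\qquad f(\cdot,v)<0\ \text{ for }v>1,
\]
and $f(x,v)/v$ is decreasing in $v>0$. In particular $a>0$. Initial data are nonnegative, bounded, continuous and not identically $(0,0)$. We write $\T=\R/L\mathbb Z$ and $X=(x,y)$.

Let $k(\alpha)$ and $\phi_\alpha>0$ be the principal eigenvalue and eigenfunction of $d(\partial_x-\alpha)^2+a$ on $\T$. Without the road, the spreading speed in the $x$-direction is \cite{GF,W}
\[
c_0=\min_{\alpha>0}\frac{k(\alpha)}{\alpha}.
\]
The minimum is attained at a single point $\alpha_0$, and we put $\lambda_0=k(\alpha_0)$.

With the road, the relevant eigenvalue problem is
\begin{equation}\label{eig}
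\begin{cases}
D(\partial_x-\alpha)^2P+\nu Q(\cdot,0)-\mu P=\Lambda P&\text{on }\T,\\
d(\partial_x-\alpha)^2Q+d\partial_{yy}Q+aQ=\Lambda Q&\text{in }\T\times(0,+\infty),\\
-d\partial_yQ(\cdot,0)=\mu P-\nu Q(\cdot,0)&\text{on }\T.
\end{cases}
\end{equation}
Let $\Lambda_R(\alpha)$ be its principal eigenvalue in $\T\times(0,R)$ with $Q(\cdot,R)=0$, and let $\Lambda(\alpha)=\lim_{R\to+\infty}\Lambda_R(\alpha)$. These numbers are written $-\lambda_R(\alpha)$ and $-\lambda(\alpha)$ in \cite{Z}. By \cite[Theorems 2.5 and 2.7]{Z}, the spreading speed along the road and the minimal speed of pulsating fronts both equal
\[
c^*=\min_{\alpha>0}\frac{\Lambda(\alpha)}{\alpha}.
\]
Our main result is the following.

\begin{theorem}\label{thm1}
There is $D^*=D^*(a,d,\mu,\nu)\in(d,+\infty)$ such that
\[
c^*=c_0\quad\text{if }0<D\le D^*,\qquad c^*>c_0\quad\text{if }D>D^*.
\]
It is the only value of $D$ for which \eqref{eig}, with $\alpha=\alpha_0$ and $\Lambda=\lambda_0$, has a positive bounded solution.
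\end{theorem}

To locate the threshold, set
\[
\bar a=\frac{\int_\T a\,\phi_{\alpha_0}\phi_{-\alpha_0}}{\int_\T\phi_{\alpha_0}\phi_{-\alpha_0}},\qquad
D_0=\frac{\lambda_0}{\alpha_0^2},\qquad D_\infty=\frac{d\lambda_0}{\lambda_0-\bar a}.
\]
These quantities depend only on $a$ and $d$. We shall see that $\bar a<\lambda_0$.

\begin{theorem}\label{thm2}
The threshold has the following properties.
\begin{enumerate}[(i)]
\item For all $\mu,\nu>0$, $\ \dfrac{d\lambda_0}{\lambda_0-\min a}\le D^*\le D_\infty$. Both bounds equal $2d$ if $a$ is constant.
\item $D^*$ is continuous in $\mu$. It tends to $D_0$ as $\mu\to0$ and to $D_\infty$ as $\mu\to+\infty$. If $a$ is not constant, then $D_0<2d<D_\infty$.
\item Given $d$ and $\nu$, every number in $(d,+\infty)$ is the threshold for some $\mu>0$ and some $f=a(x)v(1-v)$ with $a$ smooth, positive and periodic.
\end{enumerate}
\end{theorem}

Thus the threshold is independent of the exchange rates if and only if $a$ is constant.

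We turn to the other directions. Let $\alpha^*>0$ minimize $\Lambda(\alpha)/\alpha$, and for $q=(\alpha,\beta)\in\R^2$ set
\[
\widehat\Lambda(\alpha)=\begin{cases}c^*|\alpha|,&|\alpha|\le\alpha^*,\\ \Lambda(\alpha),&|\alpha|\ge\alpha^*,\end{cases}
\qquad H_0(q)=k(\alpha)+d\beta^2,\qquad H(q)=\max\{\widehat\Lambda(\alpha),H_0(q)\}.
\]
Define the compact convex set
\[
\W=\{X\in\overline\Omega:\ q\cdot X\le H(q)\ \text{ for all }q\in\R^2\}.
\]
Let $\W_0\subset\W$ be defined likewise with $H_0$. It is the upper half of the Freidlin--G\"artner shape of the equation without the road \cite{GF,W}.

\begin{theorem}\label{thm3}
Let $(u,v)$ solve \eqref{pb} with a compactly supported initial datum. For every $\varepsilon\in(0,1)$,
\[
\lim_{t\to+\infty}\ \sup_{X\in(1-\varepsilon)t\W}|v(t,X)-1|=0,\qquad
\lim_{t\to+\infty}\ \sup_{X\in\overline\Omega\setminus(1+\varepsilon)t\W}v(t,X)=0.
\]
Moreover $\W\cap\{y=0\}=[-c^*,c^*]\times\{0\}$, and $u\to\nu/\mu$ uniformly for $|x|\le(1-\varepsilon)c^*t$.
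\end{theorem}

Both shapes are symmetric in $x$. For $\vartheta\in[0,\pi/2]$, let $c^*(\vartheta)$ and $c_0(\vartheta)$ be the largest $c$ such that $c(\cos\vartheta,\sin\vartheta)$ lies in $\W$ and in $\W_0$, respectively.

\begin{theorem}\label{thm4}
If $D\le D^*$, then $\W=\W_0$. If $D>D^*$, there is $\vartheta_c\in(0,\pi/2)$ such that
\[
c^*(\vartheta)>c_0(\vartheta)\quad\text{for }0\le\vartheta<\vartheta_c,\qquad
c^*(\vartheta)=c_0(\vartheta)\quad\text{for }\vartheta_c\le\vartheta\le\pi/2.
\]
\end{theorem}

\begin{remark}
The replacement of $\Lambda$ by $\widehat\Lambda$ accounts for saturation behind the front on the road. Theorem \ref{thm1} says that enhancement, once present, persists for all larger $D$. We do not prove that $c^*$ itself is monotone on $(D^*,+\infty)$.
\end{remark}

\noindent{\bf Outline of the paper.} Section \ref{s3} collects facts on the problems with and without the road. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s4}, where the key step is Proposition \ref{mono}. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{s5}.

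\section{Preliminaries}\label{s3}

\subsection{Preliminary results without the road}

The function $k$ is even and real analytic. Nadin's formula \cite{N} reads, in one dimension,
\[
k(\alpha)=\max\Big\{\frac1L\int_\T(a\psi^2-d\psi'^2)+\frac{d\alpha^2L}{\int_\T\psi^{-2}}\ :\ 0<\psi\in C^1(\T),\ \int_\T\psi^2=L\Big\}.
\]
Hence $k(\alpha)\ge\min a+d\alpha^2$, and $k(\alpha)=K(\alpha^2)$ with $K$ convex and $K'>0$. It follows that, for $\alpha>0$,
\begin{equation}\label{kprop}
k'>0,\quad k''>0,\quad k-\alpha k'\ \text{is decreasing},\quad 2k-\alpha k'\ \text{is nonincreasing}.
\end{equation}
In particular $\alpha_0$ is the only positive zero of $k-\alpha k'$.

Multiplying $t$ by $\lambda_0$, and $x,y,u$ by $\sqrt{\lambda_0/d}$, preserves the form of \eqref{pb}. It changes $(d,D,\mu,\nu,a)$ into $(1,D/d,\mu/\lambda_0,\nu/\sqrt{d\lambda_0},a/\lambda_0)$. In the rest of this subsection and in Section \ref{s4} we may therefore assume
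\begin{equation}\label{norm}
d=1,\qquad\lambda_0=1.
\end{equation}
The functions $\Phi_\pm=e^{\pm\alpha_0x}\phi_{\mp\alpha_0}$ then solve $\Phi''=(1-a)\Phi$. Normalize them so that $w:=\Phi_+\Phi_-$ has integral $1$ on $\T$, and put
\[
\av F=\int_\T Fw\,dx,\qquad r_\pm=\pm\frac{\Phi_\pm'}{\Phi_\pm},\qquad
s=\frac{r_++r_-}2,\qquad b=\frac{r_+-r_-}2,\qquad p=\av s .
\]

\begin{lemma}\label{ric}
The product $sw$ is a positive constant $\omega$, and
\begin{equation}\label{ric1}
w'=2bw,\qquad s'=-2bs,\qquad b'+b^2+s^2=1-a,\qquad |b|<1-s.
\end{equation}
Moreover
\begin{equation}\label{ric2}
\av{s^2}=\tfrac12,\qquad p=\tfrac1{2\alpha_0}\in\big(\tfrac12,\tfrac1{\sqrt2}\big],\qquad
1-\av a=\tfrac12-\av{b^2}\ge2p-1>0.
\end{equation}
\end{lemma}

\begin{proof}
The identities in \eqref{ric1} follow from the definitions and from $\pm r_\pm'+r_\pm^2=1-a$. So $sw$ is constant, and it is positive because $\int_\T s=\alpha_0L$. At the extrema of $r_\pm$ we have $r_\pm^2=1-a<1$. Hence $|s\pm b|<1$, which gives $|b|<1-s$.

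Differentiating the eigenvalue gives $k'(\alpha_0)=2\av{r_+}=2p$, since $\av b=0$. As $\alpha_0k'(\alpha_0)=1$, we get $p=1/(2\alpha_0)$. Also $p=\omega L$, so $\av{s^2}=\omega\alpha_0L=1/2$. The bounds on $p$ follow from $p^2\le\av{s^2}<p$. Finally $\av{b'}=-2\av{b^2}$ gives $1-\av a=\frac12-\av{b^2}$, and $\av{b^2}\le\av{(1-s)^2}=\frac32-2p$.
\end{proof}

For $g\in C^2(\T)$ let
\[
\G_\pm g=g''\pm2r_\pm g'=w^{-1}(wg')'\pm2sg'.
\]
Then $(\Phi_\pm g)''=\Phi_\pm(\G_\pm+1-a)g$. Since $sw$ is constant, $\av{sF'}=0$ for every $F\in C^1(\T)$, and $\G_+$ and $\G_-$ are adjoint in $L^2(w\,dx)$. For $0<\psi\in C^1(\T)$ set
\begin{equation}\label{defI}
\mathcal I(\psi)=\av{\psi'^2}+\min_{j\in\R}\av{s^2(\psi-j/\psi)^2}
=\av{\psi'^2+s^2\psi^2}-\frac1{4\av{s^2\psi^{-2}}}.
\end{equation}

\begin{lemma}\label{picone}
If $0<g\in C^2(\T)$ and $0<\psi\in C^1(\T)$, then $\av{\psi^2\,\G_+g/g}\ge-\mathcal I(\psi)$.
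\end{lemma}

\begin{proof}
Let $l=g'/g$. Since $\av{sl}=0$, for every constant $j$ we have
\[
\av{\psi^2\,\G_+g/g}=\av{\psi^2l^2-2\psi\psi'l+2s(\psi^2-j)l}\ge-\av{(\psi'-s(\psi-j/\psi))^2}.
\]
The cross term vanishes, because $\psi'(\psi-j/\psi)$ is the derivative of a periodic function.
\end{proof}

\subsection{Preliminary results with the road}

We use the following results of \cite[Propositions 3.1, 3.3, 4.1, proof of Lemma 4.3, Theorems 3.4, 5.1]{Z}.

\begin{proposition}[\cite{Z}]\label{known}
\begin{enumerate}[(i)]
\item The comparison principle holds for \eqref{pb} between subsolutions bounded above and supersolutions bounded below. The Cauchy problem has a unique bounded solution. It is positive for $t>0$ and tends to $(\nu/\mu,1)$ locally uniformly as $t\to+\infty$.
\item $\Lambda_R(\alpha)$ is given by the Krein--Rutman theorem in a space of $C^1$ pairs, and its eigenfunction is positive for $y<R$. It is even and convex in $\alpha$, increasing in $R$, and larger than $d\alpha^2+\min a-d\pi^2/R^2$.
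\item $\Lambda(\alpha)$ is finite, and \eqref{eig} with $\Lambda=\Lambda(\alpha)$ has a positive, possibly unbounded, solution $(P_\alpha,Q_\alpha)$.
\end{enumerate}
\end{proposition}

As in \cite{GMZ}, enhancement is decided at the single exponent $\alpha_0$.

\begin{lemma}\label{oneexp}
We have $\Lambda\ge k$ and $c^*\ge c_0$. Moreover $c^*=c_0$ if and only if $\Lambda(\alpha_0)=\lambda_0$.
\end{lemma}

\begin{proof}
The function $F(y)=\int_\T Q_\alpha(x,y)\phi_{-\alpha}(x)\,dx$ solves $dF''=(\Lambda(\alpha)-k(\alpha))F$ and is positive on a half-line. Hence $\Lambda(\alpha)\ge k(\alpha)$. The rest follows because both minima are attained and $\alpha_0$ is the only minimizer of $k(\alpha)/\alpha$.
\end{proof}

\section{The enhancement threshold: Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s4}

We assume \eqref{norm}. A superscript $0$ denotes the trace on $y=0$.

\subsection{An eigenvalue problem on the road}

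\begin{lemma}\label{ext}
For $g\in C^2(\T)$ and either sign, the problem
\begin{equation}\label{extpb}
\partial_{yy}G+\G_\pm G=0\ \text{ in }\T\times(0,+\infty),\qquad \partial_yG(\cdot,0)=\nu(G^0-g)
\end{equation}
has a unique bounded solution. It satisfies $\min g\le G\le\max g$, and $\nabla G$ decays exponentially as $y\to+\infty$. Every solution that is bounded below lies above it.
\end{lemma}

\begin{proof}
For existence and the bounds, solve the problem in $\T\times(0,R)$ with a Neumann condition at $y=R$ and let $R\to+\infty$.

Let $G$ be bounded below and solve \eqref{extpb} with $g=0$. For $\varepsilon>0$, the function $G+\varepsilon(y+2/\nu)$ attains its minimum on $y=0$, and the boundary condition shows that this minimum is positive. So $G\ge0$. This gives uniqueness and the last assertion.

The same barrier shows that a bounded solution attains its extrema over $\{y\ge n\}$ on $\{y=n\}$. By Harnack's inequality on $\T\times\{n+1\}$, its oscillation over $\{y\ge n\}$ decays geometrically in $n$. Interior estimates then give the decay of $\nabla G$.
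\end{proof}

Put $S_\pm g=G^0$. These operators extend to positive contractions of $C(\T)$. By Green's formula, they are adjoint in $L^2(w\,dx)$. So are
\[
\mathcal A_\pm=D(\G_\pm+1-a)+\mu(S_\pm-1).
\]
For large $C$, a Neumann series shows that $(C-\mathcal A_\pm)^{-1}$ is compact and strongly positive on $C(\T)$. By the Krein--Rutman theorem and adjointness, $\mathcal A_+$ and $\mathcal A_-$ have the same algebraically simple principal eigenvalue $\sigma=\sigma(D)$. It is analytic in $(D,\mu)$ by perturbation theory \cite[Chapter VII]{K}. Let $g_\pm>0$ be the eigenfunctions, normalized by $\av{g_+g_-}=1$, and let $G_\pm$ be their bounded extensions from Lemma \ref{ext}.

\begin{proposition}\label{crit}
We have $c^*>c_0$ if and only if $\sigma(D)>1$.
\end{proposition}

\begin{proof}
For $\alpha=\alpha_0$, the substitution $(P,Q)=\phi_{\alpha_0}(\frac\nu\mu g,G)$ turns \eqref{eig} into
\begin{equation}\label{eig2}
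\begin{gathered}
D(\G_-+1-a)g+\mu(G^0-g)=\Lambda g,\\
\partial_{yy}G+\G_-G=(\Lambda-1)G,\qquad\partial_yG(\cdot,0)=\nu(G^0-g).
\end{gathered}
\end{equation}

Suppose $c^*=c_0$. By Lemma \ref{oneexp}, \eqref{eig2} has a positive solution with $\Lambda=1$. Lemma \ref{ext} gives $G^0\ge S_-g$, so $\mathcal A_-g\le g$. Pairing with $g_+$ yields $\sigma\le1$.

Suppose now that $c^*>c_0$ and $\sigma\le1$. Then $\Lambda_R(\alpha_0)>1$ for some $R$. Let $(g_R,G_R)$ be the corresponding solution of \eqref{eig2} in the strip. Scale it so that $(g,G):=(g_--g_R,G_--G_R)$ is nonnegative and one component vanishes somewhere. We have
\[
D(\G_-+1-a)g+\mu(G^0-g)<g,\qquad\partial_{yy}G+\G_-G<0,\qquad G(\cdot,R)>0.
\]
These inequalities exclude a zero of $g$, and a zero of $G$ with $y>0$. At a zero of $G^0$, Hopf's lemma gives $0<\partial_yG=-\nu g$, which is absurd.
\end{proof}

\subsection{Monotonicity with respect to the diffusivity on the road}

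\begin{proposition}\label{mono}
We have $\sigma'(D)>0$ for every $D>0$.
\end{proposition}

The proof rests on three lemmas. Fix $D$ and set
\[
\kappa=\frac\sigma D,\qquad m=\frac\mu D,\qquad M=\frac m{1+\nu},\qquad
\fav F=\frac m\nu\int_0^\infty\av{F(\cdot,y)}\,dy.
\]
The eigenvalue equations become
\begin{equation}\label{road}
(\G_\pm+1-a-\kappa)g_\pm=m(g_\pm-G_\pm^0).
\end{equation}
Write $g_\pm=\rho e^{\pm\chi}$ and $G_\pm=\tilde\rho e^{\pm\tilde\chi}$, so that $\av{\rho^2}=1$. Let $\rho_0,\chi_0$ be the traces of $\tilde\rho,\tilde\chi$, and let $h=\chi-\chi_0$. Define
\begin{align*}
I&=\av{\rho'^2+\rho^2\chi'^2},\\
J&=m\av{\rho^2+\rho_0^2+2\rho\rho_0(h\sinh h-\cosh h)}+\fav{|\nabla\tilde\rho|^2+\tilde\rho^2|\nabla\tilde\chi|^2}.
\end{align*}
Lemma \ref{ext} justifies all the integrations in $y$ below. Note that $J\ge0$, since
\begin{equation}\label{hcos}
h\sinh h-\cosh h\ge-1+h^2/2\ge-\cos h.
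\end{equation}

\begin{lemma}\label{energy}
The following identities hold:
\begin{align}
\sigma'(D)&=\kappa+J+2\av{\rho^2\chi'^2}+2\av{s\rho^2\chi'},\label{id1}\\
1-\kappa&=\av{a\rho^2}+I+J.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let $N=m\av{g_-(g_+-G_+^0)}$. The formula for the derivative of a simple eigenvalue and \eqref{road} give
\begin{equation}\label{sig}
\kappa+N=\sigma'(D)=\av{g_-(\G_++1-a)g_+}=1-\av{a\rho^2}-\av{\rho'^2-\rho^2\chi'^2-2s\rho^2\chi'}.
\end{equation}
Multiply the equation of $G_+$ by $wG_-$ and integrate:
\[
m\av{G_-^0(g_+-G_+^0)}=\fav{|\nabla\tilde\rho|^2-\tilde\rho^2|\nabla\tilde\chi|^2-2s\tilde\rho^2\partial_x\tilde\chi}.
\]
Since $(g_--G_-^0)(g_+-G_+^0)=\rho^2+\rho_0^2-2\rho\rho_0\cosh h$, it follows that
\begin{equation}\label{N1}
N=m\av{\rho^2+\rho_0^2-2\rho\rho_0\cosh h}+\fav{|\nabla\tilde\rho|^2-\tilde\rho^2|\nabla\tilde\chi|^2-2s\tilde\rho^2\partial_x\tilde\chi}.
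\end{equation}

Next, multiply each equation in \eqref{road} and \eqref{extpb} by the solution of the opposite sign, and subtract. With $e_1=(1,0)$, this gives
\begin{gather*}
\big(w\rho^2(\chi'+s)\big)'=mw\rho\rho_0\sinh h,\\
\operatorname{div}\big(w\tilde\rho^2(\nabla\tilde\chi+se_1)\big)=0,\qquad
\rho_0^2\,\partial_y\tilde\chi(\cdot,0)=-\nu\rho\rho_0\sinh h.
\end{gather*}
Test the first equation with $\chi$ and the second with $\frac m\nu\tilde\chi$. Adding the results,
\begin{equation}\label{N2}
0=\av{\rho^2\chi'(\chi'+s)}+m\av{\rho\rho_0h\sinh h}+\fav{\tilde\rho^2|\nabla\tilde\chi|^2+s\tilde\rho^2\partial_x\tilde\chi}.
\end{equation}
Adding twice \eqref{N2} to \eqref{N1} yields $N=J+2\av{\rho^2\chi'(\chi'+s)}$. Inserting this in \eqref{sig} gives both identities.
\end{proof}

The only term of \eqref{id1} with no evident sign, apart from $\kappa$, is $\av{s\rho^2\chi'}$. It is proportional to the signed area enclosed by the plane curve $\rho e^{i\chi}$, and we estimate it by Fourier series.

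\begin{lemma}\label{area}
We always have $\sigma'(D)\ge\kappa-\frac12$. If $\kappa\le\frac12$, then
\begin{equation}\label{areaest}
\sigma'(D)\ge\kappa-\frac{1-\kappa}{2(1-\kappa)+M}=\frac{M\kappa-(1-\kappa)(1-2\kappa)}{2(1-\kappa)+M}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=|\av{s\rho^2\chi'}|$. As $0<s<1$ and $\av{\rho^2}=1$, we have $A^2\le\av{\rho^2\chi'^2}$. Hence
\begin{equation}\label{quad}
\sigma'(D)\ge\kappa+J+2A^2-2A,
\end{equation}
and the first assertion follows.

Set $z=\rho e^{i\chi}$ and $Z=\tilde\rho e^{i\tilde\chi}$. By \eqref{hcos},
\[
I=\av{|z'|^2},\qquad J\ge m\av{|z-Z^0|^2}+\fav{|\nabla Z|^2},\qquad
A=\omega\Big|\operatorname{Im}\int_\T\bar zz'\Big|.
\]
Expand $z=\sum z_\xi e^{i\xi x}$ and $Z=\sum Z_\xi(y)e^{i\xi x}$ over $\xi\in\frac{2\pi}L\mathbb Z$, and put $\pi_\xi=\omega L|z_\xi|^2$. For each $\xi$,
\begin{align*}
|z_\xi-Z_\xi(0)|^2+\frac1\nu\int_0^\infty\big(|Z_\xi'|^2+\xi^2|Z_\xi|^2\big)dy
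&\ge|z_\xi-Z_\xi(0)|^2+\frac{|\xi|}\nu|Z_\xi(0)|^2\\
&\ge\frac{|\xi|}{\nu+|\xi|}|z_\xi|^2.
\end{align*}
Since $w=\omega/s\ge\omega$, Parseval's identity gives
\begin{equation}\label{fourier}
I\ge\sum\xi^2\pi_\xi,\qquad J\ge m\sum\frac{|\xi|\pi_\xi}{\nu+|\xi|},\qquad A\le A_1:=\sum|\xi|\pi_\xi.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{id2},
\[
mA_1^2\le J(\nu A_1+I)\le J(\nu A_1+1-\kappa).
\]
Let $\kappa\le\frac12$ and $\tau=\min\{A,\frac12\}$, so that $\tau\le A_1$ and $\tau\le1-\kappa$. The function $t\mapsto t^2/(\nu t+1-\kappa)$ is increasing on $\R_+$, hence
\[
J\ge\frac{m\tau^2}{\nu\tau+1-\kappa}\ge\frac{M\tau^2}{1-\kappa}.
\]
Also $A^2-A\ge\tau^2-\tau$. Thus \eqref{quad} gives $\sigma'(D)\ge\kappa+\big(2+\frac M{1-\kappa}\big)\tau^2-2\tau$. Minimizing over $\tau$ proves \eqref{areaest}.
\end{proof}

\begin{lemma}\label{test}
We have $\kappa\ge1-\av a>0$. If $\kappa\le\frac12$, then $M\kappa>(1-\kappa)(1-2\kappa)$.
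\end{lemma}

\begin{proof}
\textit{Step 1. A variational inequality.} Let $\psi(x)$ and $\Psi(x,y)$ be $C^1$ functions lying between positive constants, with $\nabla\Psi$ decaying exponentially in $y$. Multiply \eqref{road} by $w\psi^2/g_+$ and the equation of $G_+$ by $\frac m\nu w\Psi^2/G_+$. Integrate by parts in $y$, complete the square, and use Lemma \ref{picone}. This gives
\begin{align*}
\av{(1-a-\kappa)\psi^2}&\le\mathcal I(\psi)+m\av{\psi^2(1-G_+^0/g_+)},\\
0&\le m\av{(\Psi^0)^2(1-g_+/G_+^0)}+\frac m\nu\int_0^\infty\big(\av{(\partial_y\Psi)^2}+\mathcal I(\Psi)\big)dy.
\end{align*}
We add them and use $\psi^2G_+^0/g_++(\Psi^0)^2g_+/G_+^0\ge2\psi\Psi^0$:
\begin{equation}\label{var}
\av{(1-a-\kappa)\psi^2}-\mathcal I(\psi)\le m\av{(\psi-\Psi^0)^2}+\frac m\nu\int_0^\infty\big(\av{(\partial_y\Psi)^2}+\mathcal I(\Psi)\big)dy.
\end{equation}
The choice $\psi=\Psi=1$ gives $\kappa\ge1-\av a$, which is positive by \eqref{ric2}.

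The second assertion is trivial for $\kappa=\frac12$. So let $\theta=2\kappa\in(0,1)$ and $\eta=1-\theta$. For $0\le t\le\theta$ put $\psi_t=1-\frac\theta2+t(\sqrt s-\frac12)$, and choose
\[
\psi=\psi_\theta=\eta+\theta\sqrt s,\qquad\Psi(\cdot,y)=\psi_{t(y)},\qquad t(y)=\frac{\nu\theta}{1+\nu}e^{-y}.
\]

\textit{Step 2. The right side of \eqref{var}.} By \eqref{ric1}, $|\psi_t'|=t|b|\sqrt s\le t\sqrt s\,(1-s)$. Let $\gamma=1-\frac\theta2+\frac t2$. Then $\gamma-\psi_t=t(1-\sqrt s)$, and $\psi_t\ge\gamma\sqrt s$ because $\gamma\ge t$. Therefore
\[
s\Big|\psi_t-\frac{\gamma^2}{\psi_t}\Big|=s(\gamma-\psi_t)\Big(1+\frac\gamma{\psi_t}\Big)\le t\sqrt s\,(1-s).
\]
Take $j=\gamma^2$ in \eqref{defI}. Using $s(1-s)\le\frac14$ and $p>\frac12$, we get
\[
\mathcal I(\psi_t)\le2t^2\av{s(1-s)^2}\le\tfrac12t^2(1-p)\le\tfrac14t^2.
\]
Since $|\sqrt s-\frac12|\le\frac12$, the right side of \eqref{var} is at most
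\[
\frac m4(\theta-t(0))^2+\frac m{4\nu}\int_0^\infty(t'^2+t^2)\,dy=\frac{M\theta^2}4=M\kappa^2.
\]

\textit{Step 3. The left side of \eqref{var}.} By \eqref{ric1}, \eqref{defI} and an integration by parts,
\[
\av{(1-a)\psi^2}-\mathcal I(\psi)=\frac1{4\av{s^2\psi^{-2}}}-\av{(\psi'+b\psi)^2}.
\]
Here $\psi'+b\psi=\eta b$, and $\av{b^2}\le\frac32-2p$. The reverse Minkowski inequality with exponent $-2$, for the measure $s^2w\,dx$, gives
\[
\av{s^2\psi^{-2}}^{-1/2}\ge\eta\av{s^2}^{-1/2}+\theta\av s^{-1/2}=\sqrt2\,\eta+\theta/\sqrt p.
\]
Also $\av{\psi^2}\le(\eta+\theta\sqrt p)^2$. Thus \eqref{var} implies
\[
M\kappa^2\ge(2p-1)\eta^2+\frac{\eta\theta}{\sqrt{2p}}+\frac{\theta^2}{4p}-\frac\theta2(\eta+\theta\sqrt p)^2.
\]
Multiply the first three terms by $\eta+\theta=1$, and subtract $\kappa(1-\kappa)(1-2\kappa)=\frac12\eta^2\theta+\frac14\eta\theta^2$:
\begin{align*}
\kappa\big(M\kappa-(1-\kappa)(1-2\kappa)\big)\ge{}&(2p-1)\eta^3+\Big(2p+\frac1{\sqrt{2p}}-2\Big)\eta^2\theta\\
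&+\Big(\frac1{\sqrt{2p}}-\sqrt p+\frac1{4p}-\frac14\Big)\eta\theta^2+\Big(\frac1{4p}-\frac p2\Big)\theta^3.
\end{align*}
Since $2p>1$, the first coefficient is positive and the second is at least $2p+\frac1{2p}-2\ge0$. The last two are nonnegative because $2p^2\le1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
If $\kappa>\frac12$, use the first assertion of Lemma \ref{area}. If $\kappa\le\frac12$, the right side of \eqref{areaest} is positive by Lemma \ref{test}.
\end{proof}

\subsection{Existence and location of the threshold}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{test} and \eqref{id2},
\begin{equation}\label{two}
0<D(1-\av a)\le\sigma(D)\le D(1-\min a).
\end{equation}
Since $\sigma$ is continuous and increasing, $\sigma(D)=1$ has exactly one solution $D^*$, and $D^*>1$. Proposition \ref{crit} and Lemma \ref{oneexp} give the dichotomy. By Lemma \ref{ext}, a positive bounded solution of \eqref{eig2} with $\Lambda=1$ amounts to a positive solution of $\mathcal A_-g=g$. This exists if and only if $\sigma(D)=1$.
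\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) This is \eqref{two} at $D=D^*$, since $\av a=\bar a$. For constant $a$, one has $\lambda_0=2a$.

(ii) Continuity follows from the continuity of $\sigma$ in $\mu$ and its strict monotonicity in $D$.

The function $g=1/\phi_{-\alpha_0}$ satisfies $(\G_++1-a)g=\alpha_0^2g$ and $|S_+g-g|\le Cg$, with $C=\max g/\min g$. Pairing $\mathcal A_+g$ with $g_-$ gives $|\sigma(D)-D\alpha_0^2|\le C\mu$. Hence $D^*\to\alpha_0^{-2}=D_0$ as $\mu\to0$.

Now let $\mu\to+\infty$, with $D=D^*\le D_\infty$. Then $m\to+\infty$, while $J\le1$ by \eqref{id2}. By \eqref{fourier}, $\sum_{\xi\ne0}|z_\xi|^2\to0$. As $\av{|z|^2}=1$, it follows that $\rho=|z|\to1$ in $L^2(\T)$. So \eqref{id2} gives $1-1/D^*\ge\av a-o(1)$. Together with (i), this proves $D^*\to D_\infty$.

By \eqref{ric1}, $s$ is constant if and only if $b\equiv0$, and in that case $a$ is constant. If $a$ is not constant, \eqref{ric2} therefore gives
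\[
D_0=4p^2<4\av{s^2}=2,\qquad D_\infty=\big(\tfrac12-\av{b^2}\big)^{-1}>2.
\]

(iii) We keep $d=1$ but no longer normalize $\lambda_0$. By (ii), a nonconstant $a$ yields every threshold in $(D_0,D_\infty)$, and this interval contains $2$. So it suffices to find media with $D_0\to1$ and media with $D_\infty\to+\infty$.

Let $r_L$ be the $L$-periodic function equal to $\tanh(x-\sqrt L)$ on $(0,L)$. In the sense of distributions,
\[
r_L'=1-r_L^2-j_L\sum_{n\in\mathbb Z}\delta_{nL},\qquad j_L\to2\ \text{ as }L\to+\infty.
\]
Let $\Gamma_L$ be the centered Gaussian density of variance $1/L$. Put $r=r_L*\Gamma_L$ and $a_L=1-r^2-r'$. By Jensen's inequality, $a_L\ge j_L\sum_n\Gamma_L(\cdot-nL)>0$.

We indicate the medium in square brackets. The function $\Phi=\exp\int_0^xr$ solves $\Phi''+a_L\Phi=\Phi$. Hence $k[a_L](\bar r)=1$, where the mean $\bar r$ of $r$ tends to $1$. So $c_0[a_L]\le1+o(1)$. For fixed $\gamma>0$, the Rayleigh quotient of $e^{-\gamma|x|}$ on $[-L/2,L/2]$ gives $k[\gamma a_L](0)\ge\gamma^2-o(1)$. In any medium, $c_0^2=\lambda_0D_0$ with $\lambda_0\ge k(0)$ and $D_0\ge1$. Consequently
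\[
D_0[a_L]\to1,\qquad c_0[2a_L]\ge(2-o(1))\,c_0[a_L].
\]
Finally, $\alpha_0[\gamma a_L]$ is smooth in $\gamma$ because $k''>0$. Differentiating $k(\alpha)/\alpha$ with respect to $\gamma$ at the minimizer gives
\[
\frac{d\log c_0[\gamma a_L]}{d\log\gamma}=\frac{\bar a[\gamma a_L]}{\lambda_0[\gamma a_L]}=1-\frac1{D_\infty[\gamma a_L]}.
\]
By the mean value theorem, there are $\gamma_L\in(1,2)$ with $D_\infty[\gamma_La_L]\to+\infty$.
\end{proof}

\section{Propagation in the field: Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{s5}

We drop \eqref{norm}. The line $\alpha\mapsto c^*\alpha$ supports $\Lambda$ at $\alpha^*$. Hence $\widehat\Lambda$ is convex and
\begin{equation}\label{hat}
c^*|\alpha|\le\widehat\Lambda(\alpha)\le\Lambda(\alpha).
\end{equation}
So $H$ is convex, and $H(q)\ge\min a+d|q|^2$. It follows that $\W$ is the upper half of a compact convex neighborhood of the origin. Introduce the Legendre transforms
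\[
\ell_r(\xi)=\max_{\alpha\in\R}\big(\alpha\xi-\widehat\Lambda(\alpha)\big)\ge0,\qquad
\ell_f(V)=\max_{q\in\R^2}\big(q\cdot V-H_0(q)\big).
\]

Let $(u,v)$ be as in Theorem \ref{thm3}. The letter $\eta$ now denotes positive constants that may change from line to line. Since $f(x,v)/v$ is bounded, the parabolic Harnack inequality gives, for each $A>0$, an $\eta$ such that
\begin{equation}\label{harn}
v(t+1,X')\ge\eta\,v(t,X)\qquad\text{if }t\ge1,\ |X-X'|\le A,\ y\ge1,\ y'\ge1.
\end{equation}

\subsection{Lower bounds along segments}

\begin{lemma}\label{segm}
\begin{enumerate}[(i)]
\item If $\xi\in\R$ and $\gamma>\ell_r(\xi)$, there is $\eta>0$ with $v(t,\xi t,1)\ge\eta e^{-\gamma t}$ for $t\ge1$.
\item If $V\in\R^2$ and $0\le\gamma<-\ell_f(V)$, there are $Y\ge1$ and $\eta>0$ such that
\[
v(t_0+1+T,X_0+TV)\ge\eta\min\{1,e^{\gamma T}v(t_0,X_0)\}
\]
whenever $t_0\ge1$, $T\ge0$, and both $X_0$ and $X_0+TV$ lie in $\{y\ge Y\}$.
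\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{hat}, Proposition \ref{known}(ii) and Dini's theorem, we can fix $R>1$ so that $F(\alpha)=\alpha\xi-\Lambda_R(\alpha)$ has a maximum $F(\alpha_1)<\gamma$ on $\R$. The principal eigenvalue in the strip is algebraically simple. So it extends holomorphically near the real axis, and so does its eigenfunction $(P,Q)$ in the $C^1$ norm \cite[Chapter VII]{K}.

Since $F$ is not constant, it is an open map. Hence there are complex $\alpha$ arbitrarily close to $\alpha_1$ for which $F(\alpha)$ is real and $F(\alpha_1)<F(\alpha)<\gamma$. Such $\alpha$ are not real. For the exponent $\alpha_1$, Hopf's lemma gives $\partial_yQ(\cdot,R)<0$. We may thus choose $\alpha$ so that $\operatorname{Re}P>0$, and $\operatorname{Re}Q>0$ for $y<R$. Consider
\[
(\underline u,\underline v)=e^{-\gamma t}\operatorname{Re}\big[e^{-\alpha(x-\xi t)}(P,Q)\big],
\qquad|x-\xi t|\le\frac\pi{|\operatorname{Im}\alpha|},\quad0\le y\le R.
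\]
This pair is bounded for $t\ge1$, because $\gamma>0$. It is nonpositive on the lateral sides, and $\underline v=0$ on $y=R$. It solves the linearization of \eqref{pb} at zero, with an extra death rate $\gamma-F(\alpha)>0$ on the road and in the field.

For small $\eta$, each component of $\eta(\underline u,\underline v)$ therefore satisfies the subsolution inequality for \eqref{pb} wherever it is positive. Moreover the pair lies strictly below $(u,v)$ at $t=1$. The strong maximum principle and Hopf's lemma exclude a first contact. Evaluating at $(\xi t,1)$ proves (i).

(ii) In the same way, choose nonreal $\alpha$ and $\beta$ close to the real maximizers of $\alpha V_1-k(\alpha)$ and $\beta V_2-d\beta^2$. We require both expressions to be real, their sum $\gamma'$ to satisfy $\gamma+\gamma'<0$, and $\operatorname{Re}\phi_\alpha>0$. With $(\hat x,\hat y)=X-X_0-tV$, set
\[
\underline v=e^{\gamma t}\operatorname{Re}\big[e^{-\alpha\hat x}\phi_\alpha(x)\big]\operatorname{Re}\big[e^{-\beta\hat y}\big],
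\qquad|\hat x|\le\frac\pi{|\operatorname{Im}\alpha|},\quad|\hat y|\le\frac\pi{2|\operatorname{Im}\beta|}=:Y-1.
\]
Then $\partial_t\underline v=d\Delta\underline v+(a+\gamma+\gamma')\underline v$, and $\underline v\le0$ on the sides of this box. The box stays in $\{y\ge1\}$ for $0\le t\le T$.

For a small $\eta$ independent of $t_0,X_0,T$, the function $\eta\min\{e^{-\gamma T},v(t_0,X_0)\}\,\underline v$ is a subsolution on $[0,T]$ wherever it is positive. By \eqref{harn}, it lies below $v(t_0+1,\cdot)$ at $t=0$. Comparison with $v(t_0+1+t,\cdot)$ gives (ii).
\end{proof}

\subsection{The shape of expansion and the enhanced directions}

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $H(q)\ge c^*|\alpha|$, and $H(\pm\alpha^*,0)=c^*\alpha^*$ by Lemma \ref{oneexp}. This identifies $\W\cap\{y=0\}$. The rest of the proof has four steps.

\textit{Step 1. The upper bound.} Comparison with multiples of $e^{\Lambda(\alpha)t-\alpha x}(P_\alpha,Q_\alpha)$ gives $v(t,x,0)\le C_\alpha e^{\Lambda(\alpha)t-\alpha x}$. For $|\alpha|\le\alpha^*$, we also have $v\le Cv^{|\alpha|/\alpha^*}$, since $v$ is bounded. Using the estimate at $\pm\alpha^*$, we get
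\[
v(t,x,0)\le C_\alpha e^{\widehat\Lambda(\alpha)t-\alpha x}\qquad\text{for all }\alpha\in\R.
\]
For $q=(\alpha,\beta)$, a large multiple of $e^{H(q)t-q\cdot X}\phi_\alpha(x)$ is then a supersolution in the field that dominates $v$ on $\{t=0\}$ and on $\{y=0\}$. Hence
\[
v(t,X)\le C_qe^{H(q)t-q\cdot X}.
\]
By compactness, there are finitely many $q_j$ and some $\eta>0$ such that $\max_j(q_j\cdot X-H(q_j))\ge\eta$ on the boundary of $(1+\varepsilon)\W$ relative to $\overline\Omega$. As $H>0$, the same inequality holds outside $(1+\varepsilon)\W$. So $v\le Ce^{-\eta t}$ outside $(1+\varepsilon)t\W$.

\textit{Step 2. A lower bound along rays.} Let $0<\theta<1$ and $Z\in\theta\W\cap\Omega$. We claim that
\begin{equation}\label{ray}
\liminf_{t\to+\infty}v(t,tZ)>0.
\end{equation}
Let $q=(\alpha,\beta)$ maximize $q\cdot Z-H(q)$. The maximum is at most $(\theta-1)H(q)<0$, and $Z$ belongs to the subdifferential $\partial H(q)$. This set is the convex hull of the subdifferentials of those of $\widehat\Lambda,H_0$ that equal $H$ at $q$. Since $Z_2>0$, we can write
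\[
Z=\tau(\xi,0)+(1-\tau)V,\qquad0\le\tau<1,\quad\xi\in\partial\widehat\Lambda(\alpha),\quad V=\nabla H_0(q),\quad V_2>0,
\]
where $H_0(q)=H(q)$, and $\widehat\Lambda(\alpha)=H(q)$ if $\tau>0$. Consequently
\[
\tau\ell_r(\xi)+(1-\tau)\ell_f(V)=q\cdot Z-H(q)<0.
\]
As $\ell_r\ge0$, we can choose $\gamma_1>\ell_r(\xi)$ and $0<\gamma_2<-\ell_f(V)$ with $\tau\gamma_1\le(1-\tau)\gamma_2$. Let $Y$ be given by Lemma \ref{segm}(ii) for $V$ and $\gamma_2$.

Lemma \ref{segm}(i) and \eqref{harn} give $v(\tau t+2,\tau t\xi,Y)\ge\eta e^{-\gamma_1\tau t}$. Lemma \ref{segm}(ii), with $T=(1-\tau)t$, then gives $v(t+3,tZ+(0,Y))\ge\eta$. One more use of \eqref{harn} proves \eqref{ray}.

\textit{Step 3. A uniform lower bound.} Since $\ell_f(0)<0$, there is a triangle with vertices in $\{\ell_f<0\}$ that contains a disc of radius $\delta>0$ centered at the origin. A displacement of length at most $\delta T$ can be made in total time $T$ by moving successively with the three vertex velocities. We take them in decreasing order of second component, so that the height along the path is concave in time. Three uses of Lemma \ref{segm}(ii) with $\gamma=0$ give $Y$ and $\eta$ such that
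\begin{equation}\label{ball}
v(t_0+3+T,X')\ge\eta\min\{1,v(t_0,X)\}\quad\text{if }t_0\ge1,\ |X'-X|\le\delta T,\ y,y'\ge Y.
\end{equation}
Choose finitely many $Z^j\in\frac{1-\varepsilon}{1-\varepsilon/2}\W\cap\Omega$ such that the discs of radius $\delta\varepsilon/4$ centered at $(1-\varepsilon/2)Z^j$ cover $(1-\varepsilon)\W$. Apply \eqref{ray} to each $Z^j$, and then \eqref{ball} with $t_0=(1-\varepsilon/2)t$. For all large $t$, we obtain
\begin{equation}\label{unif}
v(t,X)\ge\eta\qquad\text{for }X\in(1-\varepsilon)t\W\text{ with }y\ge Y.
\end{equation}

\textit{Step 4. Convergence.} Let $\varepsilon<1/2$, $t_n\to+\infty$ and $(x_n,y_n)\in(1-2\varepsilon)t_n\W$. Translate the solution by $t_n$ in time and by the point of $L\mathbb Z$ nearest to $x_n$ in $x$. We pass to the limit along subsequences, using parabolic estimates.

If $y_n\to+\infty$, we also translate by $y_n$. By \eqref{unif}, the limit is an entire solution of the field equation in $\R^2$ lying between positive constants. Comparison with solutions of $\dot\zeta=\min_xf(x,\zeta)$ and $\dot\zeta=\max_xf(x,\zeta)$ shows that it equals $1$.

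If $y_n$ is bounded, the limit is an entire solution of \eqref{pb}. By \eqref{unif}, at every time $-T$ it lies between the fixed data $(0,\eta\min\{1,(y-Y)_+\})$ and $C(\nu/\mu,1)$. Letting $T\to+\infty$ and using Proposition \ref{known}(i), we see that it equals $(\nu/\mu,1)$.

Since $\varepsilon$ is arbitrary, this proves the convergence of both $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $\alpha\in[0,\alpha_0]$, define $\beta\ge0$ by $d\beta^2=k(\alpha)-\alpha k'(\alpha)$. Put $q_\alpha=(\alpha,\beta)$ and $V_\alpha=\nabla H_0(q_\alpha)=(k'(\alpha),2d\beta)$. Then
\[
q_\alpha\cdot V_\alpha=H_0(q_\alpha)=2k(\alpha)-\alpha k'(\alpha).
\]
By strict convexity, $q\cdot V_\alpha<H_0(q)$ for $q\ne q_\alpha$. Thus $V_\alpha$ is the last point of $\W_0$ on its ray. By \eqref{kprop}, its angle $\vartheta(\alpha)$ with the road decreases continuously from $\pi/2$ to $0$.

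Let $E(\alpha)=\widehat\Lambda(\alpha)-H_0(q_\alpha)$. If $E(\alpha)\le0$, then $H(q_\alpha)=q_\alpha\cdot V_\alpha$, so $V_\alpha$ is also the last point of $\W$ on its ray. If $E(\alpha)>0$, then $H(q)-q\cdot V_\alpha$ is everywhere positive and superlinear, so a larger multiple of $V_\alpha$ lies in $\W$.

By \eqref{kprop}, $E$ is continuous and strictly increasing, with $E(0)<0$ and $E(\alpha_0)=\widehat\Lambda(\alpha_0)-\lambda_0$. If $D\le D^*$, then $E(\alpha_0)\le0$ by Theorem \ref{thm1}, Lemma \ref{oneexp} and \eqref{hat}. Hence $\W=\W_0$. If $D>D^*$, then $E(\alpha_0)\ge(c^*-c_0)\alpha_0>0$. So $E$ has a unique zero $\alpha_c\in(0,\alpha_0)$, and the theorem holds with $\vartheta_c=\vartheta(\alpha_c)$.
\end{proof}

\end{document}
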